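\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemmaa}{Lemma}
\renewcommand{\thelemmaa}{A.\arabic{lemmaa}}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{nota}[theo]{Notation}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rep}{\underline{\mathrm{Rep}}}
\newcommand{\N}{\mathbb{N}}
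\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Recognizing the Deligne and Delannoy categories\\ from their fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a semisimple rigid monoidal category whose tensor multiplicities are the reduced Kronecker coefficients is one of Deligne's categories $\Rep(S_t)$. We also prove that, in every characteristic, the Delannoy category is the only semisimple rigid monoidal category with its fusion rules, which answers a question of Snowden and Snyder. Neither result assumes a braiding or a pivotal structure.
\end{abstract}

\section{Introduction and main results}

The category $\Rep(S_t)$ was constructed by Deligne \cite{De}, by replacing the integer $N$ with a scalar $t$ in the representation theory of the symmetric groups $S_N$. The Delannoy category $\cD$ was obtained by Harman and Snowden \cite{HS} from the group of increasing bijections of the real line. They are two basic examples of symmetric tensor categories which grow too fast to have a fibre functor.

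The fusion rules of both are known. In characteristic zero and for $t\notin\N=\{0,1,2,\dots\}$, the category $\Rep(S_t)$ is semisimple, and its multiplicities are the reduced Kronecker coefficients. The category $\cD$ is semisimple over any field, and its multiplicities were computed in \cite{HSS}.

One may ask whether these rules determine the categories. The answers available so far assume some commutativity of the tensor product. Snyder and Spencer \cite[Section 5]{SnSp} characterize $\Rep(S_t)$ within a class of ribbon categories. Snowden and Snyder \cite[Theorem B]{SnSn} show that $\cD$ is determined by its fusion rules among symmetric categories, in characteristic other than $2,3,5,7$, and they ask whether ``symmetric'' can be weakened to ``braided''. We show that no commutativity is needed in either case (the terminology is fixed in Section 2).

\begin{theo}\label{ThDeligne}
Let $\cC$ be a semisimple tensor category over an algebraically closed field $k$, whose fusion rules are given by the reduced Kronecker coefficients. Then $k$ has characteristic zero, and there is a $k$-linear monoidal equivalence $\cC\simeq\Rep(S_t)$ for some $t\in k\setminus\N$.
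\end{theo}

\begin{theo}\label{ThDelannoy}
Let $\cC$ be a semisimple tensor category over an algebraically closed field $k$ of any characteristic, with the fusion rules of the Delannoy category. Then there is a $k$-linear monoidal equivalence $\cC\simeq\cD$. If $\cC$ is braided, this equivalence is braided.
\end{theo}

Recognition problems of this kind go back to Kazhdan and Wenzl \cite{KW}, who treated $SL(N)$; see \cite{TW} for braided categories of types $B$, $C$, $D$, and \cite{Mr} for compact quantum groups of type $SO(3)$. In those cases a quantum parameter $q$ appears in the answer. Our theorems say that $\Rep(S_t)$ and $\cD$ have no such $q$-analogue.

The classification of trivalent categories by Morrison, Peters and Snyder \cite{MPS} does not cover Theorem \ref{ThDeligne}. It requires that a trivalent vertex generate all morphisms, and that the invariant spaces have dimensions at most $1,0,1,1,4,11,40$. Here the dimensions are $1,0,1,1,4,11,41$, and in both theorems one has to construct a crossing which the vertices do not generate.

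Section 2 sets up the notation and recalls the two sets of fusion rules. Section 3 proves Theorem \ref{ThDeligne}, and Section 4, which is independent of it, proves Theorem \ref{ThDelannoy}. The first step of Section 3 rests on a rank estimate for a Hankel matrix of symmetric functions, which is carried out in the Appendix.

\section{Preliminaries}

\subsection{Semisimple tensor categories}

The field $k$ is algebraically closed. A \emph{semisimple tensor category} is a semisimple $k$-linear rigid monoidal category with finite dimensional morphism spaces and simple unit $\one$. We take it to be strict. Two such categories have the same \emph{fusion rules} if some bijection between their simple objects preserves the tensor multiplicities.

The fusion rules considered below are commutative. They are therefore shared by $\cC$, by the category $\cC^{\rm rev}$ with reversed tensor product, and by the category $\cC^{\rm op}$ with reversed arrows.

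\begin{nota}
Once an object $X$ is fixed, we write $X^n$ for $X^{\otimes n}$. For $f:X^a\to X^b$, we write $f_i$ for the morphism which applies $f$ to the factors $i,\dots,i+a-1$ and the identity to the others. The total number of factors is given by the context.
\end{nota}

If a simple object $Y$ occurs exactly once in $Z$, any composite $Y\to Z\to Y$ of nonzero morphisms is nonzero. We use this constantly.

Let $X$ be simple, with duality morphisms $\ev:X^*\otimes X\to\one$ and $\coev:\one\to X\otimes X^*$. Fix a nonzero morphism $\ev':X\otimes X^*\to\one$; it is a nondegenerate pairing. The \emph{partial trace} of $g:Z\otimes X\to Z'\otimes X$ is
$$\ptr(g)=(\id\otimes\ev')(g\otimes\id)(\id\otimes\coev):Z\to Z'.$$

\begin{lemma}\label{LemPtr}
Let $Z,Z'$ be simple, and suppose that $Z'$ occurs exactly once in $Z\otimes X$. Then the projection onto this summand has nonzero partial trace.
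\end{lemma}

\begin{proof}
This partial trace is the composite $Z\to Z'\otimes X^*\to Z$ of the morphisms adjoint to $Z\otimes X\to Z'$ and $Z'\to Z\otimes X$. Both are nonzero, and $Z$ occurs once in $Z'\otimes X^*$.
\end{proof}

The \emph{mate} of $f\in\End(Y\otimes Z)$ is
$$(\ev\otimes\id)(\id\otimes f\otimes\id)(\id\otimes\coev):Y^*\otimes Y\to Z\otimes Z^*.$$
For $W$ simple, the \emph{channel} $W$ of $\End(Y\otimes Z)$ is the span of the morphisms $(\id\otimes v)(u\otimes\id)$, where $u:Y\to Y\otimes W$ and $v:W\otimes Z\to Z$.

\begin{lemma}\label{LemChannel}
The space $\End(Y\otimes Z)$ is the direct sum of its channels, and the channel $W$ is isomorphic to $\Hom(Y^*\otimes Y,W)\otimes\Hom(W,Z\otimes Z^*)$. The channel $W^*$ is spanned by the morphisms $(v\otimes\id)(\id\otimes u)$, where $u:Z\to W\otimes Z$ and $v:Y\otimes W\to Y$.
\end{lemma}

\begin{proof}
Taking mates is a bijection, which identifies the channel $W$ with the morphisms between the $W$-isotypic components. The last statement is the zigzag identity for $W$.
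\end{proof}

\subsection{Deligne's category}\label{SubDeligne}

We refer to \cite{De,CO}. The category $\Rep(S_t)$ is the additive Karoubi envelope of the tensor powers of a commutative algebra $\mathfrak h$. The space $\Hom(\one,\mathfrak h^{n})$ has a basis $(\delta_\Pi)$ indexed by the set partitions $\Pi$ of $\{1,\dots,n\}$. In characteristic zero, $\Rep(S_t)$ is semisimple exactly when $t\notin\N$.

It has the following universal property \cite[Proposition 8.3]{De}. Let $A$ be a commutative Frobenius algebra in a Karoubian $k$-linear symmetric monoidal category. Suppose that its product sends the copairing to the unit, and that its counit takes the value $t$ on the unit. Then there is a symmetric monoidal functor from $\Rep(S_t)$ sending $\mathfrak h$ to $A$.

The fusion rules in Theorem \ref{ThDeligne} have one self-dual simple object $X_\lambda$ for each partition $\lambda$. The multiplicity $\bar g_{\lambda\nu\pi}$ of $X_\pi$ in $X_\lambda\otimes X_\nu$ is symmetric in its three indices, and is given by Littlewood's formula \cite{Li} (see also \cite{BDO}):
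$$\sum_\pi\bar g_{\lambda\nu\pi}\,s_\pi=\sum_{\gamma,\ |\alpha|=|\beta|}(s_\alpha^\perp s_{\lambda/\gamma})(s_\beta^\perp s_{\nu/\gamma})(s_\alpha*s_\beta).$$
Here $s_\pi$ is a Schur function and $*$ is the Kronecker product. Put $X=X_{(1)}$. We need the following properties.
\begin{itemize}
\item[(F1)] $\bar g_{\lambda\nu\pi}$ vanishes if $|\pi|>|\lambda|+|\nu|$, and is the Littlewood--Richardson coefficient if $|\pi|=|\lambda|+|\nu|$.
\item[(F2)] $\dim\Hom(X_\mu,(\one\oplus X)\otimes X_\lambda)=\sum_\gamma B_{\mu\gamma}B_{\lambda\gamma}$, where $B_{\lambda\gamma}=1$ if $\gamma$ is obtained from $\lambda$ by removing at most one box, and $B_{\lambda\gamma}=0$ otherwise.
\item[(F3)] Let $\gamma=\lambda\cap\nu$, and suppose $|\lambda/\gamma|=|\nu/\gamma|=n$. Then $\Hom(X_\nu,X_\pi\otimes X_\lambda)$ vanishes for $|\pi|<n$, and has dimension $\langle s_\pi,s_{\lambda/\gamma}*s_{\nu/\gamma}\rangle$ for $|\pi|=n$.
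\item[(F4)] $\dim\Hom(\one,(\one\oplus X)^n)$ is the number of set partitions of $\{1,\dots,n\}$.
\end{itemize}
Properties (F1) and (F3) are the terms of highest and lowest degree in Littlewood's formula, (F2) is the case where one partition is $(1)$, and (F4) is read off in $S_N$ for large $N$. In particular
$$X^2\simeq\one\oplus X\oplus X_{(2)}\oplus X_{(1,1)}.$$

\subsection{The Delannoy category}\label{SubDelannoy}

We refer to \cite{HSS}. The simple objects $L_w$ of $\cD$ are indexed by the words in two letters $\bullet,\circ$. Put $X=L_\bullet$ and $X_n=L_{\bullet^n}$; the meaning of $X$ will be clear in each section. We have $X^*=L_\circ$, and every simple object occurs in a tensor product of copies of $X$ and $X^*$. We need the rules
\begin{gather*}
X\otimes X_n\simeq nX_n\oplus(n+1)X_{n+1},\qquad X_2\otimes X_2\simeq X_2\oplus6X_3\oplus6X_4,\\
X\otimes X^*\simeq\one\oplus X\oplus X^*\oplus L_{\bullet\circ}\oplus L_{\circ\bullet}.
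\end{gather*}
The Schwartz space of the real line is a commutative algebra $\mathfrak a\simeq\one\oplus X\oplus X^*$ in $\cD$. The space $\Hom(\one,\mathfrak a^n)$ is spanned by the indicator functions of the order types in $\mathbb R^n$.

\begin{lemma}\label{LemGen}
In $\cD$, the morphisms between tensor products of copies of $X$ and $X^*$ are generated by the symmetry, the duality morphisms, and two nonzero morphisms $X^2\to X$ and $X\to X^2$.
\end{lemma}

\begin{proof}
The indicator function of an order type is a product of functions of two variables. So it suffices to generate the components of the product of $\mathfrak a$ and of the elements of $\Hom(\one,\mathfrak a^2)$. Up to symmetry and duality, the nonzero components lie in the lines $\End(\one)$, $\End(X)$, $\Hom(X^2,X)$ and $\Hom(X,X^2)$.
\end{proof}

\section{The fusion rules of Deligne's category}

In this section $\cC$ satisfies the hypothesis of Theorem \ref{ThDeligne}, and $X=X_{(1)}$. The theorem will follow from the next statement.

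\begin{prop}\label{PropDeligne}
The field $k$ has characteristic zero. There are morphisms $b:X^2\to\one$, $c:\one\to X^2$, $m:X^2\to X$, $\sigma:X^2\to X^2$ and a scalar $d\ne0,\pm1$ such that, with $h=(1-d)^{-1}$,
\begin{subequations}
\begin{gather}
b_1c_2=b_2c_1=\id,\quad bc=d,\quad bm_1=bm_2,\quad mm_1-mm_2=h(b_1-b_2),\label{Ra}\\
\sigma^2=\id,\quad b\sigma=b,\quad m\sigma=m,\quad b_1\sigma_2=b_2\sigma_1,\quad\sigma_1c_2=\sigma_2c_1,\quad m_1\sigma_2=\sigma m_2\sigma_1,\label{Rb}\\
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2.\label{Rc}
\end{gather}
\end{subequations}
\end{prop}

\begin{ex}
The model is the space $X$ of complex functions with sum zero on $N\geq4$ points, with $d=N-1$. Up to normalization, $b$ and $m$ are the two components of the pointwise product $X\otimes X\to\one\oplus X$, and $\sigma$ is the flip. The last two relations of \eqref{Ra} express associativity.
\end{ex}

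We shall build the product first and the flip afterwards. Denote by $Y_+,Y_-$ the objects $X_{(2)},X_{(1,1)}$, in an order to be chosen later. The algebra $E=\End(X^2)$ is isomorphic to $k^4$, and we write $f[Y]$ for the eigenvalue of $f\in E$ on a summand $Y$. Let $P$ and $\Omega$ be the projections onto $Y_-$ and $Y_+\oplus Y_-$.

On the plane $\Hom(X_{(2,1)},X^3)$ the idempotents $P_1$ and $P_2$ have rank one. Let $\chi$ be the trace of $P_1P_2$ on this plane; it does not depend on the order of $Y_+,Y_-$. The following lemma is proved in the Appendix.

\begin{lemma}\label{LemKey}
\begin{enumerate}
\item We have $\chi\neq1$. If $4\chi=1$, then $k$ has characteristic zero.
\item For any $m:X^2\to X$ and $\Delta:X\to X^2$, we have $(m_1\Delta_2)[Y_+]=(m_1\Delta_2)[Y_-]$.
\end{enumerate}
\end{lemma}

As $X$ is self-dual, we can choose $b,c$ with $b_1c_2=b_2c_1=\id$. Then $d=bc\ne0$. Choose $m\neq0$ and put $\Delta=m_2c_1$, so that $b_1\Delta_2=m$. Rescale $m$ so that $m\Delta=\id$. Put
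$$U=cb,\qquad I=\Delta m,\qquad H=m_2\Delta_1 .$$
Partial traces are taken with $b$ and $c$.

\begin{lemma}\label{LemVertex}
We have $d\ne1$, and the relations \eqref{Ra} hold. Moreover $m_1c_2=\Delta$ and
$$m_1\Delta_2=H=I+h(\id-U).$$
\end{lemma}

\begin{proof}
Since $\Hom(X^3,\one)$ is a line, $bm_2=\omega\,bm_1$ for some $\omega\ne0$. Then $b_1(m_1c_2)_2=\omega m$, so $m_1c_2=\omega\Delta$. The bijection $f\mapsto b_1f_2$ from $E$ to $\Hom(X^3,X)$ sends
$$\id\mapsto b_1,\quad U\mapsto b_2,\quad I\mapsto mm_2,\quad H\mapsto mm_1,\quad m_1\Delta_2\mapsto\omega\,mm_1 .$$
Thus $m_1\Delta_2=\omega H$. By Lemma \ref{LemKey}, $H=h\,\id+\beta U+\gamma I$ for some scalars $h,\beta,\gamma$, that is,
\begin{equation}\label{Assoc}
mm_1=\gamma\,mm_2+hb_1+\beta b_2.
\end{equation}
In $\Hom(X^4,\one)$ put $t_1=b(m\otimes m)$, $t_2=bm_1m_2$, $n_1=b\otimes b$ and $n_2=bb_2$. The last three are independent, being the images of $mm_2,b_1,b_2$ under the bijection $g\mapsto b(g\otimes\id)$. Applying this bijection and $g\mapsto b(\id\otimes g)$ to \eqref{Assoc}, we get
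$$\omega^{-1}t_1=\gamma t_2+hn_1+\beta n_2,\qquad\omega t_2=\gamma\omega t_1+hn_2+\beta n_1 .$$
Eliminating $t_1$ gives $\gamma^2\omega=1$ and $\beta=-\gamma\omega^2h$. Composing \eqref{Assoc} with $c_2$ gives $\omega=h+\beta d$. Hence $h\ne0$.

Let $Z=\Omega m_2\Omega_1$. It is nonzero, because $Z_1\Delta_3=\omega\,\Omega_1H_2\Omega_1$ acts by $\omega h$ on the summand $X_{(3)}$ of $X^3$. Both $\omega m_2H_1$ and $m_1H_2$ equal $(m\otimes m)\Delta_2$. Compose them with $\Omega$ on the left and $\Omega_1$ on the right. Since $m_1\Omega_1=0$ and $\Omega m_1U_2=0$, we obtain $\omega hZ=\gamma\omega hZ$. Therefore $\gamma=1$. It follows that $\omega=1$, $\beta=-h$ and $h(1-d)=1$.
\end{proof}

Note that $h\neq0,1$. Define the rotation $\rho:E\to E$ by $b_2f_1=b_1\rho(f)_2$. Then $\rho(\id)=U$, $\rho(U)=\id$, $\rho(I)=H$, and $\ptr(f)=\rho(f)[\one]$.

\begin{lemma}\label{LemRot}
We have $\rho^2=\id$. If $a=\rho(P)[X]$, then $\ptr(P)=a/h$ and
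$$m_2P_1\Delta_2=m_1P_2\Delta_1=hP+a(H-\id).$$
\end{lemma}

\begin{proof}
Using the definition twice, $bb_2f_1=(b\otimes b)\rho(f)_2=bb_2\,\rho^2(f)_3$. Distinct summands of $X^2$ are orthogonal for the nondegenerate pairing $bb_2$, since they are self-dual. So $bb_2f_1=bb_2f_3$, and $\rho^2=\id$.

From $bm_1=bm_2$ we get
\begin{align*}
b_2(m_2P_1\Delta_2)_1&=b_2P_1H_2=b_1(\rho(P)H)_2,\\
b_1(m_1P_2\Delta_1)_2&=b_1P_2H_1=b_2(\rho(P)H)_1 .
\end{align*}
Thus both morphisms equal $\rho(\rho(P)H)=hP+aH-h\,\ptr(P)\,\id$. Their eigenvalue on $\one$ is zero, because $bm_2P_1=bm_1P_1=0$. As $H[\one]=1$, this gives $a=h\,\ptr(P)$.
\end{proof}

By \eqref{Ra}, the object $A=\one\oplus X$ is an associative algebra, with unit $\one$ and with product $m_A$ equal to $m-hb$ on $X^2$. This is the construction of \cite[Theorem 3.4]{GS} and \cite[Section 3]{Mr}. If $\varepsilon:A\to\one$ is the projection, the pairing $\varepsilon m_A=\id_\one\oplus(-hb)$ is nondegenerate.

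Let $\cK$ be the Karoubi envelope of the category of free $A$-modules. For $Y,Z$ in $\cC$, its morphisms and composition are
$$\cK(Y,Z)=\Hom(Y,A\otimes Z),\qquad g\bullet f=(m_A\otimes\id)(\id\otimes g)f .$$
By nondegeneracy, for $Y$ simple and $0\ne f\in\cK(Y,Z)$,
\begin{equation}\label{Nondeg}
\text{there is }g\in\cK(Z,Y)\text{ with }(\varepsilon\otimes\id)(g\bullet f)\ne0 .
\end{equation}

\begin{lemma}\label{LemYoung}
There are objects $M_\lambda$ of $\cK$ with $\dim\cK(M_\lambda,M_\mu)=\delta_{\lambda\mu}$ and $X_\lambda\simeq\bigoplus_\gamma B_{\lambda\gamma}M_\gamma$.
\end{lemma}

\begin{proof}
We use induction on $|\lambda|$, proving also that every nonzero morphism $M_\lambda\to X_\mu$ has a left inverse. Suppose this is done for all $\gamma$ with $|\gamma|<n$. Since $B$ is unitriangular, (F2) shows that $\cK(M_\gamma,X_\mu)$ and $\cK(X_\mu,M_\gamma)$ have dimension $B_{\mu\gamma}$ for these $\gamma$.

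For $|\lambda|=n$, we can therefore split off from $X_\lambda$ the objects $M_\gamma$ with $|\gamma|<n$ and $B_{\lambda\gamma}=1$. Let $M_\lambda$ be the complement. It has no morphisms to or from the earlier objects, and (F2) gives $\dim\cK(M_\lambda,M_\mu)=\delta_{\lambda\mu}$ for $|\mu|=n$. If $f:M_\lambda\to X_\mu$ is nonzero, \eqref{Nondeg} provides a nonzero composite $M_\lambda\to X_\mu\to X_\lambda$. This composite is a multiple of the inclusion, so $f$ has a left inverse.
\end{proof}

For signs $\epsilon,\eta$, let $\iota_\eta:Y_\eta\to X^2$ be the inclusion, and let $w_{\epsilon\eta}$ span the line $\Hom(Y_\eta,Y_\epsilon\otimes X)$. Then $\Delta_1\iota_\eta,\ w_{+\eta},\ w_{-\eta}$ form a basis of $W_\eta=\Hom(Y_\eta,X^3)$. We have
\begin{equation}\label{EqOmega}
m_1w_{\epsilon\eta}=0,\qquad m_1\Omega_2w_{\epsilon\eta}=-m_1I_2w_{\epsilon\eta}=-h\,m_2w_{\epsilon\eta}.
\end{equation}

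\begin{lemma}\label{LemKappa}
The four vectors $m_2w_{\epsilon\eta}$ are nonzero, and there are scalars $\kappa,\theta$ with
$$m_1P_2w_{\epsilon\eta}=\begin{cases}\kappa\,m_2w_{\epsilon\eta}&\text{if }\epsilon=\eta,\\(\kappa+\theta)\,m_2w_{\epsilon\eta}&\text{if }\epsilon\ne\eta.\end{cases}$$
\end{lemma}

\begin{proof}
Consider the partitions
$$\lambda=(2,2,2),\quad\lambda'\in\{(2,2,2),(2,2,1,1)\},\quad\mu=(3,2,1),\quad\nu\in\{(4,2),(3,3)\}.$$
Choose nonzero morphisms $f:X_\mu\to X\otimes X_\lambda$, $f':X_\mu\to X\otimes X_{\lambda'}$ and $g:X_\nu\to X\otimes X_\mu$. In $\cK$, the first two are isomorphisms on the summand $M_{(2,2,1)}$ and vanish on the other summands. The same holds for $g$ with $M_{(3,2)}$.

There is $j:X_\lambda\to X\otimes X_{\lambda'}$ with $j\bullet f=f'$. If $\lambda'\ne\lambda$, this follows from Lemma \ref{LemYoung}. If it failed for $\lambda'=\lambda$, the subspace $\Hom(X_\lambda,X\otimes X_\lambda)$ of $\cK(X_\lambda,X_\lambda)$ would be the annihilator of $M_{(2,2,1)}$. It would then be a nonzero ideal killed by $\varepsilon$, contrary to \eqref{Nondeg}.

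We have $\lambda'\cap\nu=(2,2)$, and each of $\lambda'/(2,2)$ and $\nu/(2,2)$ is a horizontal or a vertical domino. By (F3), there is exactly one $\pi$ with $|\pi|\le2$ and $\Hom(X_\nu,X_\pi\otimes X_{\lambda'})\ne0$, and this space is a line. Namely, $\pi=(2)$ if the dominoes are parallel, and $\pi=(1,1)$ otherwise. Write $X_\pi=Y_\eta$, and define $Y_\epsilon$ in the same way from $\lambda$ and $\nu$. Then $\epsilon=\eta$ exactly when $\lambda'=\lambda$, and changing $\nu$ changes both signs.

Put
$$\xi=(\id_{X^2}\otimes j)(\id_X\otimes f)g:X_\nu\to X^3\otimes X_{\lambda'}.$$
It takes values in $Y_\epsilon\otimes X\otimes X_{\lambda'}$. Its components through the summands $X_\pi$ of $X^3$ with $|\pi|=3$ are killed by every morphism $X^3\to X^2$. Its only other component factors through $w_{\epsilon\eta}$. Now $m_2\xi=(\id\otimes f')g\ne0$. So $m_2w_{\epsilon\eta}\ne0$, and the ratio of $m_1P_2w_{\epsilon\eta}$ to $m_2w_{\epsilon\eta}$ is that of $m_1P_2\xi$ to $m_2\xi$.

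Let $f''$ be the left inverse of $f'$, and put
$$\ell=(\id\otimes f'')(P\otimes\id)(\id\otimes j)f:X_\mu\to X\otimes X_\mu .$$
Composing with $\id\otimes f''$ turns $m_2\xi$ into $g$ and $m_1P_2\xi$ into $\ell\bullet g$. The ratio is thus the eigenvalue of $\ell$ on $M_{(3,2)}$, which does not depend on $\nu$.
\end{proof}

In particular, viewed as linear forms, $m_1$, $m_2$ and $m_2P_1$ are a basis of the dual of $W_\eta$. We now exploit the linear relation between them and $m_1P_2$. Dependences of this type underlie Jones's quadratic tangle computations \cite{Jo}.

\begin{lemma}\label{LemCross}
We have $\mathrm{char}\,k\ne2$ and $d\ne-1$. For a suitable order of $Y_+,Y_-$, the morphism $\sigma=\id-2P$ satisfies \eqref{Rb}.
\end{lemma}

\begin{proof}
Put $p=a(h-1)$. By Lemma \ref{LemRot}, the eigenvalues of $m_2P_1\Delta_2=m_1P_2\Delta_1$ on $Y_+$ and $Y_-$ are $p$ and $p+h$. Since $m_2I_1\Delta_2=H^2$, those of $m_2(\Omega-P)_1\Delta_2$ are $1-h^2-p$ and $1-h^2-h-p$. Apply $m_1P_2$, which kills $\Delta_2$, to
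$$\Delta_2\iota_\eta=h\Delta_1\iota_\eta+(\Omega-P)_1\Delta_2\iota_\eta+P_1\Delta_2\iota_\eta .$$
For $\eta=+$ and $\eta=-$, Lemma \ref{LemKappa} gives
\begin{align}
0&=hp+\kappa(1-h^2)+\theta p,\label{EqPlus}\\
0&=h(p+h)+\kappa(1-h^2)+\theta(1-h^2-h-p).\notag
\end{align}
Subtracting, we find
\begin{equation}\label{EqTheta}
\theta\,(2p-1+h+h^2)=h^2\neq0 .
\end{equation}
On $W_+$ we have $m_1P_2\equiv\theta\,m_2P_1$ modulo $m_1,m_2$. The same argument in $\cC^{\rm rev}$ gives $m_2P_1\equiv\theta'm_1P_2$, so $\theta\theta'=1$. By Lemmas \ref{LemVertex} and \ref{LemRot}, $h$ and $p$ are unchanged in $\cC^{\rm rev}$, so \eqref{EqTheta} gives $\theta'=\theta$. Hence $\theta=\pm1$. By \eqref{EqOmega}, exchanging $Y_+$ and $Y_-$ changes the sign of $\theta$. We choose the order for which $\theta=1$.

Now \eqref{EqTheta} reads $2p=1-h\ne0$. So $\mathrm{char}\,k\ne2$ and $a=-1/2$. It follows that
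$$\ptr(\Omega-P)=d-\frac1d-1-\frac{d-1}2=\frac{(d+1)(d-2)}{2d}.$$
By Lemma \ref{LemPtr}, $d\ne-1,2$. Thus $h^2\ne1$, and \eqref{EqPlus} gives $\kappa=-1/2$. Therefore
\begin{equation}\label{EqSign}
m_1\sigma_2w_{\epsilon\eta}=\epsilon\eta\,m_2w_{\epsilon\eta}=\sigma m_2\sigma_1w_{\epsilon\eta},\qquad m_1\sigma_2\Delta_1\iota_\eta=\eta h\,\iota_\eta=\sigma m_2\sigma_1\Delta_1\iota_\eta .
\end{equation}
So the difference $m_1\sigma_2-\sigma m_2\sigma_1$ is killed by $\Omega$. It is also killed by $b$, and by \eqref{Ra} its composite with $m$ is $h(b_1\sigma_2-b_2\sigma_1)$. With $\tau=\rho(\sigma)$ and $N=\tau-\sigma$, this means
\begin{equation}\label{EqDefect}
m_1\sigma_2-\sigma m_2\sigma_1=h\,\Delta b_2N_1 .
\end{equation}

We claim that $N=0$. Since $\tau=U-2\rho(P)$ and $a=-1/2$, we have $N[\one]=N[X]=0$. Write $N^\pm=N[Y_\pm]$. Apply $g\mapsto b_1(\id\otimes g)$ to \eqref{EqDefect}. Using $bm_1=bm_2$ and $b_1\sigma_2=b_2\tau_1$, the three terms become
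$$b_2(\tau m_1\otimes\id),\qquad b_2(m_2\tau_1\sigma_2\otimes\id),\qquad h\,b_2(m_1N_2\otimes\id).$$
Hence $\tau m_1-m_2\tau_1\sigma_2=h\,m_1N_2$. Evaluate this on $\sigma_2w_{\epsilon\eta}$. Using \eqref{EqOmega}, \eqref{EqSign} and $N\sigma=N^+\Omega-(N^++N^-)P$, we get
$$\epsilon\eta N^\eta-N^\epsilon=h\Big(-hN^++\frac{\epsilon\eta}2(N^++N^-)\Big).$$
The case $\epsilon=\eta$ gives $2hN^+=N^++N^-$. The case $\epsilon\ne\eta$ then gives $(1-h)(N^++N^-)=0$. So $N^+=N^-=0$.

Thus $b_1\sigma_2=b_2\sigma_1$ and $m_1\sigma_2=\sigma m_2\sigma_1$. The bijection $g\mapsto b_1(\id\otimes g)$ sends both $\sigma_1c_2$ and $\sigma_2c_1$ to $\sigma$, so they are equal. The other relations of \eqref{Rb} are clear.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropDeligne}]
Put $Q=\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2$. By \eqref{Rb}, $m_iQ=0$ and $b_iQ=0$ for $i=1,2$. Since $\sigma_1Q=-Q\sigma_2$, also $m_2\sigma_1Q=0$ and $b_2\sigma_1Q=0$.

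The space $\Hom(X^3,\one)$ is spanned by $bm_1$. The space $\Hom(X^3,X)$ is spanned by $b_1$, $b_2$, $mm_2$ and $b_2\sigma_1$. The dual of $W_\eta$ is spanned by $m_1$, $m_2$ and $m_2\sigma_1$. So $Q$ vanishes on the summands $X_\pi$ of $X^3$ with $|\pi|\le2$. It also vanishes on $X_{(3)}$ and $X_{(1,1,1)}$, where $\sigma_1=\sigma_2$.

On $\Hom(X_{(2,1)},X^3)$ we have $\sigma_1\sigma_2+\sigma_2\sigma_1=4\chi-2$, hence $Q=(4\chi-1)(\sigma_1-\sigma_2)$. Therefore $P_1QP_1$ is $2(4\chi-1)(\chi-1)$ times the projection onto $X_{(2,1)}\subset Y_-\otimes X$. On the other hand, \eqref{Rb} gives
$$\ptr(\sigma_1\sigma_2\sigma_1)=\sigma^2=\id,\qquad\ptr(\sigma_2\sigma_1\sigma_2)=b_2\sigma_3\sigma_1\sigma_3c_2=b_2\sigma_1c_2=\id,$$
so $\ptr(P_1QP_1)=0$. By Lemmas \ref{LemPtr} and \ref{LemKey}, $4\chi=1$. Thus $Q=0$, and $k$ has characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThDeligne}]
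Let $\cP$ be the $k$-linear monoidal subcategory of $\cC$ with objects $X^n$, generated by $b,c,m,\sigma$. By \eqref{Rb} and \eqref{Rc}, the $\sigma_i$ define actions of the symmetric groups, and moving one factor past the others is natural with respect to each generator. So $\cP$ is symmetric.

Put $t=d+1\ne0$. In the additive Karoubi envelope of $\cP$, the algebra $A$ is commutative, and it is Frobenius for the counit $t\varepsilon$. The copairing is $t^{-1}(\id_\one\oplus(d-1)c)$, and its product is the unit. The universal property of Section \ref{SubDeligne} gives a monoidal functor $F:\Rep(S_t)\to\cC$ with $F(\mathfrak h)=A$.

We show that the $F(\delta_\Pi)$ are independent in $\Hom(\one,A^n)$. Given a nontrivial relation, choose $\Pi$ occurring in it such that no finer partition occurs, and let $r$ be its number of blocks. Apply the morphism $A^n\to A^r$ which multiplies along these blocks. The relation then expresses the unit of $A^r$ as a combination of vectors $F(\delta_{\Pi'})$, where $\Pi'$ has fewer than $r$ blocks. Multiplication by such a vector factors through a power $A^s$ with $s<r$. So $\id_{A^r}$ is a sum of morphisms factoring through lower powers. This is impossible, because $X_{(r)}$ occurs in $A^r$ and in no lower power.

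By (F4) and duality, $F$ is fully faithful. Every $X_\lambda$ is a summand of some $A^n$, so $F$ is an equivalence. Finally $t\notin\N$, since $\cC$ is semisimple.
\end{proof}

\section{The fusion rules of the Delannoy category}

We turn to Theorem \ref{ThDelannoy}. Here $\cC$ has the fusion rules of $\cD$, and $X$, $X_n$ denote the objects of $\cC$ corresponding to those of Section \ref{SubDelannoy}.

\begin{prop}\label{PropDelannoy}
There are morphisms $m:X^2\to X$, $\Delta:X\to X^2$ and $\sigma:X^2\to X^2$ such that
\begin{subequations}
\begin{gather}
mm_1=mm_2,\quad\Delta_1\Delta=\Delta_2\Delta,\quad m\Delta=\id,\quad\Delta m=m_1\Delta_2+m_2\Delta_1-\id,\label{Da}\\
\sigma^2=\id,\quad m\sigma=m,\quad\sigma\Delta=\Delta,\quad m_1\sigma_2=\sigma m_2\sigma_1,\quad\sigma_2\Delta_1=\sigma_1\Delta_2\sigma,\label{Db}\\
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2.\label{Dc}
\end{gather}
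\end{subequations}
The mate of $\sigma$ is invertible. Any braiding of $\cC$ is equal to $\sigma$ on $X^2$.
\end{prop}

The last relation of \eqref{Da} is the infinitesimal bialgebra relation of Loday and Ronco \cite{LR}. In the symmetric case, Snowden and Snyder \cite{SnSn} also proceed by putting an algebraic structure on $X$. The subcategory of $\cD$ obtained by omitting the crossing is studied in \cite{DS}.

Choose $m,\Delta$ with $m\Delta=\id$. Since $\Hom(X^3,X)$ is a line, $mm_1=\gamma\,mm_2$ with $\gamma\neq0$. The two ways of reassociating a product of four factors give $\gamma^2=\gamma^3$, so $m$ is associative. Likewise $\Delta$ is coassociative. In $E=\End(X^2)\simeq k\times M_2(k)$ put
$$e=\Delta m,\qquad L=m_1\Delta_2,\qquad R=m_2\Delta_1,$$
and for $f\in E$ put $\phi(f)=m_2f_1\Delta_2$ and $\psi(f)=m_1f_2\Delta_1$. Associativity and coassociativity give $mL=mR=m$, $L\Delta=R\Delta=\Delta$, and
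\begin{gather}
m_1L_2=Lm_1,\quad m_2R_1=Rm_2,\quad L_1\Delta_2=\Delta_2L,\quad L_1R_2=R_2L_1,\quad R_1L_2=L_2R_1,\label{Planar}\\
m_2f_1R_2=m_2\phi(f)_1 .\label{Slide}
\end{gather}
It follows that $L$, $R$ and $\phi$ are idempotent, and that $\phi$ fixes $\id$, $L$ and $R$.

\begin{lemma}\label{LemLeibniz}
The elements $e$, $l=L-e$ and $r=R-e$ are nonzero orthogonal idempotents with sum $\id$. In particular \eqref{Da} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{LemChannel}, $E$ is a sum of five channels, each of dimension one. The channels $\one$, $X$, $X^*$ are spanned by $\id$, $R$, $L$; let $E_0$ be their sum.

By Lemma \ref{LemPtr}, we can normalize the partial trace so that $\ptr(e)=\id$. Put $\beta(f)=\ptr(\Delta_2fm_2)$. For $f=\id,L,R,e$, the morphism $\Delta_2fm_2$ equals $e_2$, $L_1e_2$, $e_2R_1$, $\Delta_1em_1$ respectively. So $\beta$ fixes these four elements.

On an element $(\id\otimes v)(u\otimes\id)$, the operators $\phi$ and $\beta$ only modify $v$. So they preserve each channel, and they commute. When $v$ is viewed as a morphism to $X\otimes X^*$, they act by composition with endomorphisms of $X\otimes X^*$ of the form $(m\otimes\id)(\id\otimes\delta)$ and $(\id\otimes\mu)(\Delta\otimes\id)$, where $\delta:X^*\to X\otimes X^*$ and $\mu:X\otimes X^*\to X^*$. These are nonzero, and they lie in the channels $X^*$ and $X$ of $\End(X\otimes X^*)$. Hence $\id_E$, $\phi$ and $\beta$ are linearly independent. As $E_0$ has codimension two, it is exactly the space fixed by both $\phi$ and $\beta$.

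The element $\phi(e)=RL$ is fixed by both. So it lies in $E_0$, and it is the component of $e$ in $E_0$. In $\cC^{\rm rev}$ the channels are the same five lines, and the same argument shows that this component is $LR$. Thus $e,L,R$ generate a commutative subalgebra of $E$. It has dimension at most three, so it equals $E_0$. Hence $e\in E_0$ and $LR=RL=e$.

So $l$ and $r$ are orthogonal idempotents of $M_2(k)$. They are nonzero, because $\Hom(\one,X)$ and $\Hom(X,\one)$ vanish, which gives $\ptr(L)=\ptr(R)=0$. Therefore $l+r=\id-e$.
\end{proof}

Since $L=\id-r$ and $R=\id-l$, the identities \eqref{Planar} and \eqref{Slide} become
\begin{gather}
m_1r_2=rm_1,\quad m_2l_1=lm_2,\quad r_1\Delta_2=\Delta_2r,\quad r_1l_2=l_2r_1,\quad l_1r_2=r_2l_1,\label{Planar2}\\
m_2f_1l_2=m_2(f-\phi(f))_1 .\label{Slide2}
\end{gather}
Put $V=\Hom(X_2,X^2)$, $W=\Hom(X_2,X^3)$ and $T=\Hom(X_3,X^3)$. Their dimensions are $2$, $6$ and $6$. The matrix $(m_i\Delta_j)$ is invertible on $V\oplus V$, because $lr=rl=0$. So
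$$W=\Delta_1V\oplus\Delta_2V\oplus N,\qquad N=\ker m_1\cap\ker m_2,\qquad\dim N=2 .$$
Two morphisms $X^3\to X^2$ are thus equal if they agree on $N$ and after composition with $\Delta_1$ and $\Delta_2$.

\begin{lemma}\label{LemN}
The space $N$ has a basis $\xi,\xi'$ with $l_1\xi=r_2\xi=\xi$ and $r_1\xi'=l_2\xi'=\xi'$.
\end{lemma}

\begin{proof}
By \eqref{Planar2}, the commuting idempotents $l_1$ and $r_2$ preserve $N$, and their product maps $W$ into $N$. Each has rank two on $W$ and rank one on $W/N\simeq V\oplus V$, hence rank one on $N$. So it suffices to show that $l_1r_2\ne0$ on $W$.

Suppose not. Then $l_1r_2$ and $l_2r_3$ vanish on $\Hom(X_2,X^4)$, since $X_2$ does not occur in $X_3\otimes X$. As $X_2$ occurs in $X_2\otimes X_2$, this space contains $\zeta\ne0$ with $l_1\zeta=r_3\zeta=\zeta$. Then $r_2\zeta=l_2\zeta=0$, so $m_2\zeta\ne0$. By \eqref{Planar2}, the vector $m_2\zeta\in W$ is fixed by $l_1$ and $r_2$, a contradiction.
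\end{proof}

Choose $s\in lEr$ and $\bar s\in rEl$ with $s\bar s=l$ and $\bar ss=r$. They are unique up to the rescaling $(s,\bar s)\mapsto(\alpha s,\alpha^{-1}\bar s)$.

\begin{lemma}\label{LemSigma}
We have $\phi(s)=\psi(\bar s)=0$, $\phi(\bar s)=\bar s$ and $\psi(s)=s$. After rescaling, $\sigma=e+s+\bar s$ satisfies \eqref{Db}, and $m_2\sigma_1$ sends $\xi$ and $\xi'$ to nonzero vectors of $rV$ and $lV$ respectively.
\end{lemma}

\begin{proof}
By \eqref{Planar2}, $\phi(lf)=l\phi(f)$ and $\phi(fr)=\phi(f)r$. Also $m\phi(f)=0$ when $mf=0$. So $\phi$ preserves the lines $ks$ and $k\bar s$, with eigenvalues $0$ or $1$.

Suppose $\phi(s)=s$. By \eqref{Slide2}, $m_2s_1$ kills $\xi'$, and it kills $\xi$ because $sl=0$. Comparing composites with $\Delta_1$ and $\Delta_2$, we find $m_2s_1=s(m_2-m_1)$. Tensor with $X$ on the right and compose with $\Delta_3$: this gives $l_2s_1=s_1l_2$ on $T$. Now $l_2$ preserves the decomposition $T=r_1T\oplus l_1T$, and $s_1$ is an isomorphism from $r_1T$ to $l_1T$. So $l_2$ has even rank on $T$. But this rank is $3$, the multiplicity of $X_3$ in $X\otimes X_2$. Hence $\phi(s)=0$.

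Let $v$ span $rV$. The vector $s_1\Delta_2v$ lies in $N$ and is fixed by $l_1$, and $\bar s_1s_1\Delta_2v=\Delta_2v$. So we may take $\xi=s_1\Delta_2v$, and then $m_2\bar s_1\xi=v$. Applying \eqref{Slide2} with $f=\bar s$ to $\xi$ gives $\phi(\bar s)=\bar s$. Moreover $m_2s_1\xi'$ is a nonzero vector of $lV$: otherwise $s_1\xi'\in k\xi$, whence $\xi'\in k\Delta_2v$, which is false. The same arguments in $\cC^{\rm rev}$ give the values of $\psi$, and show that $m_1\bar s_2\xi'$ is a nonzero vector of $rV$.

We now have $\phi(\sigma)=\sigma L$ and $\psi(\sigma)=\sigma R$. This says that $m_1\sigma_2$ and $\sigma m_2\sigma_1$ agree after composition with $\Delta_1$ and $\Delta_2$. On $\xi'$ they take the values $m_1\bar s_2\xi'$ and $\bar sm_2s_1\xi'$, both nonzero in the line $rV$. Rescaling multiplies the first by $\alpha^{-1}$ and fixes the second. We choose the scale so that they agree.

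It remains to treat $\xi$. Composing the two morphisms with $r$ gives $m_1\bar s_2$ and $\bar sm_2s_1$. These both kill $\xi$, so they are equal. Multiplying by $s$ on the left and by $s_2$ on the right gives the first of the relations
$$sm_1=m_2s_1s_2,\qquad\Delta_1s=\alpha\,s_2s_1\Delta_2 .$$
The second is the same relation in $\cC^{\rm op}$, where the normalized element is $\alpha s$ for some $\alpha\ne0$. Using the two relations in either order, we get
\begin{align*}
\Delta_1sm_1&=m_3\Delta_1s_1s_2=\alpha^2\,m_3s_2s_1s_3s_2\Delta_3,\\
\Delta_1sm_1&=\alpha\,s_2s_1m_1\Delta_3=\alpha\,m_3s_2s_3s_1s_2\Delta_3 .
\end{align*}
Since $\Delta_1sm_1\ne0$, we have $\alpha=1$. Then
$$m_1\sigma_2\xi=m_1s_2s_1\Delta_2v=sv=\sigma m_2\sigma_1\xi .$$
So $m_1\sigma_2=\sigma m_2\sigma_1$. As $\alpha=1$, the construction in $\cC^{\rm op}$ yields the same $\sigma$, and this gives the last relation of \eqref{Db}.
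\end{proof}

\begin{lemma}\label{LemBraid}
The braid relation \eqref{Dc} holds.
\end{lemma}

\begin{proof}
By \eqref{Db}, the difference of the two sides is killed by $m_1$, $m_2$ and $m_2\sigma_1$. These have no common kernel on $\Hom(X,X^3)$ or on $W$. Put $\tau=\sigma_2\sigma_1$ and $g=\tau^3$. It remains to show that $g$ is the identity on $T$.

By \eqref{Db}, $\tau r_2=r_1\tau$, so we can put $r'=\sigma_1r_2\sigma_1=\sigma_2r_1\sigma_2$. On $T$ we have $l_i=\id-r_i$, and $r_1$ commutes with $r_2$. Conjugating by $\sigma_1$ and $\sigma_2$ shows that $r'$ commutes with both. The joint eigenspaces of $(r_1,r_2,r')$ are indexed by $(x,y,z)\in\{0,1\}^3$, and they are permuted as follows:
$$\sigma_1:(x,y,z)\mapsto(1-x,z,y),\qquad\sigma_2:(x,y,z)\mapsto(z,1-y,x).$$
There are two orbits: $\{(1,1,0),(0,0,1)\}$ and its complement. If only the first occurred, we would have $r_1=r_2$ on $T$, hence $r_1=r_3$ on $\Hom(X_4,X^4)$. This is impossible, since $l_1r_3$ has rank $6$ there. As $\dim T=6$, the space $T$ is the sum of six lines indexed by the second orbit.

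The operator $g$ preserves these lines. Let $\lambda$ be its eigenvalue on a vector $\zeta$ spanning the line $(1,1,1)$. Since $\sigma_ig\sigma_i=g^{-1}$, it is enough to prove $\lambda=1$. By Lemma \ref{LemN}, the intersection of the images of $r_1$ and $r_2$ in $X^3$ is the image of $\zeta$. So $g$ acts by $\lambda$ on this subobject.

We have $\tau\sigma_2\tau^{-1}=g\sigma_1$, and \eqref{Db} gives $m_3\tau_1\tau_2=\tau m_1$. Computing $m_3(\tau_1\tau_2)\sigma_3(\tau_1\tau_2)^{-1}$ in two ways, we obtain
\begin{equation}\label{Double}
m_3\,\tau_1g_2\tau_1^{-1}g_1=g\,m_3 .
\end{equation}
Let $\zeta'=\Delta_3\zeta$. It is fixed by $r_1$, $r_2$ and $\sigma_3$, hence also by $\sigma_2r_3\sigma_2=\sigma_3r_2\sigma_3$. So $\tau_1^{-1}\zeta'=\sigma_1\sigma_2\zeta'$ is fixed by $r_2$ and $r_3$. Applying \eqref{Double} to $\zeta'$ gives $\lambda^2\zeta=\lambda\zeta$, so $\lambda=1$.
\end{proof}

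\begin{proof}[Proof of Proposition \ref{PropDelannoy}]
Only the last two assertions remain. The kernels of $\phi$ and $\psi$ are sums of channels, and they equal $ks$ and $k\bar s$. So these two lines are the channels outside $E_0$. Thus $\sigma=L+R-\id+s+\bar s$ has a nonzero component in each of the five channels, and its mate is invertible.

Let $\varsigma\in E$ be the value of a braiding on $X^2$. Naturality gives
$$m_1\varsigma_2\varsigma_1=\varsigma m_2,\qquad m_2\varsigma_1\varsigma_2=\varsigma m_1 .$$
Composing with $m$ shows that $\varsigma$ acts by $1$ on the summand $X$. Composing with $\Delta_1$ and $\Delta_2$ gives $\psi(\varsigma)=\varsigma R$ and $\phi(\varsigma)=\varsigma L$. These force the coefficients of $l$ and $r$ to vanish, so $\varsigma=e+xs+y\bar s$. Evaluating $m_1\varsigma_2=\varsigma m_2\varsigma_1^{-1}$ on $\xi$ and $\xi'$ gives $x=1$ and $y=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThDelannoy}]
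Let $\cP$ be the $k$-linear monoidal subcategory of $\cC$ whose objects are the words in $X,X^*$, generated by $m$, $\Delta$, $\sigma$, $\ev$, $\coev$ and the inverse of the mate of $\sigma$. An involutive solution of the braid relation with invertible mate extends to a symmetry on such words, natural with respect to $\ev$ and $\coev$; this is the presentation of the oriented Brauer category in \cite{BCNR}. Moving $X$ past $m$ or $\Delta$ is natural by \eqref{Db}, and the same statement for $X^*$ follows by taking mates. So $\cP$ is rigid and symmetric.

Let $\cF$ be the free $k$-linear rigid symmetric monoidal category on an object $X$ and two morphisms $m,\Delta$. We obtain a monoidal functor $G:\cF\to\cP\subset\cC$. Proposition \ref{PropDelannoy} also applies to $\cD$, where $\sigma$ is the given symmetry. It yields a functor $G_0:\cF\to\cD$, which is full by Lemma \ref{LemGen}.

We claim that $G$ and $G_0$ agree on $\End(\one)$. In both $\cP$ and $\cD$, use the traces defined by the symmetry. The partial traces of $m$ and $\Delta$ vanish. We have $\tr(\Delta m)=\tr(m\Delta)=\dim X\ne0$, so $\ptr(\Delta m)=\id$. Then \eqref{Da} gives $\dim X=-1$.

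A closed diagram is the trace of an endomorphism of some $X^n$ built from $m,\Delta,\sigma$. By the last relation of \eqref{Da}, such an endomorphism is a combination of morphisms in which all coproducts precede all products. By the other relations, each of these is described by a simple bipartite graph joining the inputs to the outputs. Close the last strand. If the last input is not joined to the last output, no oriented cycle is created, and the result is again built from $m,\Delta,\sigma$. Otherwise there is one oriented cycle, which after regrouping meets at most one product and one coproduct. It is removed by the rules of the previous paragraph. By induction on $n$, the value of the diagram is the same in $\cP$ and in $\cD$.

Let $Y$ be a word and $f\in\Hom_\cF(\one,Y)$. If $G_0(f)\ne0$, then by semisimplicity and fullness there is $f'$ with $G_0(f'f)=1$. So $G(f)\ne0$. Thus $\ker G\subset\ker G_0$ on this space. As
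$$\dim\Hom_\cC(\one,G(Y))=\dim\Hom_\cD(\one,G_0(Y)),$$
the two kernels coincide and $G$ is surjective on it. By duality, $G$ is full and has the same kernel as $G_0$. Hence $\cC$ and $\cD$ are both equivalent to the additive Karoubi envelope of $\cF/\ker G_0$.

Finally, a braiding of $\cC$ is determined by its value on $X^2$. By Proposition \ref{PropDelannoy} there is only one braiding, so the equivalence preserves it.
\end{proof}

\section*{Appendix: proof of Lemma \ref{LemKey}}

We return to the category $\cC$ of Section 3, and take for $P$ the projection onto $X_{(1,1)}$. For $\lambda$ of size $n$, put $V_\lambda=\Hom(X_\lambda,X^n)$. For $f\in\End(X^n)$, define a symmetric function with coefficients in $k$ by
$$\ch(f)=\sum_{|\lambda|=n}\tr(f|V_\lambda)\,s_\lambda .$$
By (F1), $\ch(f\otimes g)=\ch(f)\ch(g)$.

Choose $q\in k$ with $\chi(1+q)^2=q$; then $q\ne-1$. Put
$$[n]=1+q+\dots+q^{n-1},\qquad T=\id-[2]P,\qquad C_n=\ch(T_1\cdots T_{n-1}),$$
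with $C_1=s_{(1)}$. Extracting a Hecke parameter from $X^3$ is an idea of Kazhdan and Wenzl \cite{KW}, and the recursion below is a form of Wenzl's \cite{We}. The functions $C_n$ turn out to be the one-row Hall--Littlewood polynomials \cite[III.2]{Ma}.

\begin{lemmaa}\label{LemHL}
For all $n\ge1$ we have $[n]\ne0$, and in finitely many variables $z_a$,
$$C_n=\sum_aw_az_a^n,\qquad w_a=\prod_{b\ne a}\frac{z_a-qz_b}{z_a-z_b}.$$
\end{lemmaa}

\begin{proof}
Let $e^{(n)}$ be the projection of $X^n$ onto its summand $X_{(n)}$, acting on the first $n$ factors. All operator identities below are meant on the spaces $V_\lambda$. For $|\lambda|=n+1$, the idempotent $e^{(n)}$ has rank one on $V_{(n+1)}$ and on $V_{(n,1)}$, and vanishes otherwise. Also $P_n$ vanishes on $V_{(n+1)}$. Hence
$$e^{(n)}P_ne^{(n)}=\alpha_n\big(e^{(n)}-e^{(n+1)}\big)$$
for some scalars $\alpha_n$, with $\alpha_1=1$.

On $V_{(n+1,1)}$ the idempotent $e^{(n)}P_{n+1}$ has rank one. There we also have $P_{n+1}P_nP_{n+1}=\chi P_{n+1}$, because $(n+1,1)$ does not contain $(1,1,1)$. Computing the trace of $e^{(n)}P_nP_{n+1}$ on this space in two ways gives
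$$\chi=\alpha_n(1-\alpha_{n+1}).$$
If $\chi\ne0$, no $\alpha_n$ vanishes. If $\chi=0$, all $\alpha_n$ equal $1$. In both cases induction gives $[n]\ne0$ and $\alpha_n=[n+1]/([2][n])$. Equivalently,
$$[j]\,e^{(j)}T_je^{(j)}=[j+1]\,e^{(j+1)}-q^je^{(j)}.$$
Fix $n$ and put $a_j=\ch(e^{(j)}T_j\cdots T_{n-1})$, so that $a_1=C_n$ and $a_n=s_{(n)}$. The last identity gives $[j+1]a_{j+1}=[j]a_j+q^js_{(j)}C_{n-j}$. Summing over $j$,
$$[n]\,s_{(n)}=\sum_{j=0}^{n-1}q^js_{(j)}C_{n-j}.$$
This determines $C_n$ as a polynomial in $q$ and the $z_a$ with integer coefficients. For indeterminate $q$ it is equivalent to
$$1+(1-q)\sum_{n\ge1}C_nu^n=\prod_a\frac{1-qz_au}{1-z_au}.$$
Partial fractions give the stated formula, which then holds for every value of $q$.
\end{proof}

Call \emph{steps} the nine vectors $\mathbf e_i-\mathbf e_j\in\Z^6$ with $i\le3<j$. From now on, the variables $z_a$ are the nine corresponding monomials $x_i/x_j$. The \emph{level} of $\lambda\in\Z^6$ is $\lambda_1+\lambda_2+\lambda_3$. We say that $\lambda$ is \emph{wide} if $\lambda_6$ and all the differences $\lambda_i-\lambda_{i+1}$ exceed $100$. A \emph{path} is a sequence of vectors whose successive differences are steps. A path of length at most $18$ starting at a wide vector consists of partitions with six distinct nonzero parts.

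By (F2), each edge $\lambda\to\mu$ of such a path gives a line $\Hom(X_\mu,X\otimes X_\lambda)$. Choose a generator $f_{\lambda\mu}$, with left inverse $f'_{\lambda\mu}$. For $G\in E$ and a path $\lambda\to\mu\to\nu$, define the scalar
$$G(\lambda,\mu,\nu)=f'_{\mu\nu}(\id\otimes f'_{\lambda\mu})(G\otimes\id)(\id\otimes f_{\lambda\mu})f_{\mu\nu}.$$

\begin{lemmaa}\label{LemPath}
Let $\lambda$ be wide, $\nu\in\Z^6$ and $2\le n\le18$. The coefficient of $x^{\nu-\lambda}$ in $C_n$ is
$$\sum\ \prod_{i=1}^{n-1}T(\mu^{i-1},\mu^i,\mu^{i+1}),$$
where the sum runs over the paths $\lambda=\mu^0\to\dots\to\mu^n=\nu$.
\end{lemmaa}

\begin{proof}
Both sides vanish unless $\nu-\lambda=(u,-v)$, with $u,v\in\N^3$ each of sum $n$. Assume this. By (F2), tensoring with $X$ adds at most one box and removes at most one. To go from $\lambda$ to $\nu$ in $n$ moves, every move must therefore be a step. So the paths index a basis of $\Hom(X_\nu,X^n\otimes X_\lambda)$.

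Each $T_i$ modifies a single intermediate vertex, and different $T_i$ modify different vertices. The displayed sum is therefore the trace of $T_1\cdots T_{n-1}$ on this space. By (F3), the space is a direct sum of modules $V_\pi$ with $|\pi|=n$, and the multiplicity of $V_\pi$ is
$$\big\langle s_\pi,\ (s_{(u_1)}s_{(u_2)}s_{(u_3)})*(s_{(v_1)}s_{(v_2)}s_{(v_3)})\big\rangle .$$
This is the coefficient of $x^{\nu-\lambda}$ in $s_\pi(x_i/x_j)$; see \cite[I.7]{Ma}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemKey}]
By Lemma \ref{LemHL}, $1-\chi=[3]/[2]^2\ne0$. If $4\chi=1$ we may take $q=1$, and then $n=[n]\ne0$ in $k$ for all $n\geq1$. This proves the first assertion.

For the second, put $G=m_1\Delta_2$ and suppose that $G[Y_+]\ne G[Y_-]$. Then $T$ agrees on $Y_+\oplus Y_-$ with a combination $\alpha\,\id+\beta G$. The summands $\one$ and $X$ do not contribute to a path of length two, so
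$$T(\lambda,\mu,\nu)=\alpha+\beta\,G(\lambda,\mu,\nu).$$
By the interchange law,
$$G(\lambda,\mu,\nu)=f'_{\mu\nu}(m\otimes\id)(\id\otimes\ell_{\lambda\mu})f_{\mu\nu},\qquad\ell_{\lambda\mu}=(\id\otimes f'_{\lambda\mu})(\Delta\otimes\id)f_{\lambda\mu}.$$
The morphism $\ell_{\lambda\mu}$ lies in $\Hom(X_\mu,X\otimes X_\mu)$, which has dimension $6$ by (F2). Hence there are scalars $A_s(\lambda,\mu)$ and $A'_s(\mu,\nu)$ with
\begin{equation}\label{Seven}
T(\lambda,\mu,\nu)=\sum_{s=1}^7A_s(\lambda,\mu)\,A'_s(\mu,\nu).
\end{equation}
We show that seven terms are too few for nine steps.

Let $\Gamma=\{u\in\Z^6:u_1+u_2+u_3=u_4+u_5+u_6=0\}$, and let $\Gamma_R$ be the set of its elements with all $|u_i|\le R$. Then $|\Gamma_R|=(3R^2+3R+1)^2$. Let $\zeta=\mathbf e_1-\mathbf e_4$; every step lies in $\zeta+\Gamma_1$. Given $R$, choose $\lambda^0$ so that all elements of the sets $\lambda^0-i\zeta+\Gamma_R$, $1\le i\le9$, are wide.

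Form a matrix $\mathsf M$ as follows. Its rows are indexed by the $\lambda\in\lambda^0-i\zeta+\Gamma_R$, and its columns by the $\nu\in\lambda^0+j\zeta+\Gamma$, where $1\le i,j\le9$. The entry $\mathsf M_{\lambda\nu}$ is the coefficient of $x^{\nu-\lambda}$ in $C_{i+j}$.

A path from such a $\lambda$ to such a $\nu$ crosses the level of $\lambda^0$ at a single intermediate vertex $\mu$, which lies in $\lambda^0+\Gamma_{R+9}$. Apply \eqref{Seven} at this vertex in the formula of Lemma \ref{LemPath}. The other factors depend only on the part of the path before $\mu$, or only on the part after $\mu$. So $\mathsf M$ is a sum of matrices of rank at most one indexed by the pairs $(\mu,s)$, and
$$\operatorname{rank}\mathsf M\le7\,|\Gamma_{R+9}|.$$

On the other hand, a linear relation among the rows of $\mathsf M$ gives Laurent polynomials $p_1,\dots,p_9$ with $\sum_ip_iC_{i+j}=0$ for $1\le j\le9$. By Lemma \ref{LemHL},
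$$\det(C_{i+j})_{1\le i,j\le9}=\Big(\prod_aw_a\Big)\det(z_a^i)^2 .$$
This is nonzero, because no two of the nine monomials $z_a$ are proportional. So all the $p_i$ vanish, and the $9|\Gamma_R|$ rows are independent. We obtain $9|\Gamma_R|\le7|\Gamma_{R+9}|$, which is false for large $R$.
\end{proof}

\end{document}
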